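# Necessary and sufficient conditions for high-density limits of non-local branching particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson, Gorostiza and Li proved that certain non-local branching particle systems converge to a superprocess, in finite-dimensional distributions, when their branching mechanisms converge uniformly. We replace this sufficient condition by a necessary and sufficient one. Motions and offspring laws may be arbitrary, subject to one boundedness condition, and no moments are assumed. We prove convergence in path space for Hunt motions and determine exactly which non-local mechanisms with bounded coefficients admit a superprocess. On a compact space we classify the limits without assuming their form.

## 1. Known results

Theorem 3.1 of Dawson, Gorostiza and Li [DGL] concerns particles with a fixed motion, finite offspring means and conditionally i.i.d. displaced offspring. It says that uniform convergence of the branching mechanisms implies convergence of finite-dimensional distributions. The strongest related results known to me are these.

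* Li [Li, Chapters 2 and 4], building on Dynkin [Dy], treats general non-decomposable mechanisms. His conditions are sufficient ones, first moments are finite, and displaced offspring are produced at a bounded mean rate. Recent work on non-local superprocesses, such as [RSY, HKMPR], stays within this class.
* Schied [S, Theorem 2.4] proved path-space convergence for Hunt motions and *local* branching. He notes that locality is crucial to his argument. See [DFL] for continuous dependence on the parameters in the local case.
* Particular models in which offspring displacement creates the limiting motion have been treated, for example in [KS].
* Without space, necessary and sufficient conditions go back to Grimvall [G].
* Dynkin, Kuznetsov and Skorokhod [DKS] described a larger class of non-local mechanisms. It is remarked in [DGL, §3] that existence had not been established for this class. Leduc [Le] constructed and characterized Hunt superprocesses under a second-moment condition. I have not compared with [Le] in detail, and claim no priority for Theorem 4 below under its hypotheses.

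## 2. Setting and results

Let $E$ be a Borel subset of a compact metric space $\bar E$. Let $M(E)$ and $N(E)$ be the finite measures and the finite counting measures on $E$. Put $M_\Delta=M(E)\cup\{\Delta\}$, with the weak topology on $M(E)$ and with $\mu_n\to\Delta$ meaning $\mu_n(1)\to\infty$. Write $\mathbb D$ for Skorokhod space, and set
$$\mathcal G_a=\{f\text{ Borel}:1/a\le f\le a\},\qquad \mathcal G=\bigcup_a\mathcal G_a,\qquad e_f(\mu)=e^{-\mu(f)},\quad e_f(\Delta)=0 .$$
Norms are supremum or operator norms. Numbers are identified with constant functions, and $\mathrm D$ is the derivative in $f$. Markov semigroups are conservative and jointly Borel.

**Superprocesses.** A *mechanism* is a functional
$$\psi(x,f)=-\kappa(x)+\ell(x,f)+\Sigma(x,f\otimes f)+\int\big(e^{-\nu(f)}-1+e^{-\nu(1)}\nu(f)\big)H(x,d\nu). \tag{1}$$
Here $\kappa\ge0$ is bounded, $\ell$ is a bounded signed kernel, $\Sigma$ is a bounded kernel of symmetric positive measures on $E^2$, and $(1\wedge\nu(1)^2)H(x,d\nu)$ is a bounded kernel to $M(E)\setminus\{0\}$. Then $\psi$, $\mathrm D\psi$ and $\mathrm D^2\psi$ are bounded on each $\mathcal G_a$. Call $\psi$ *normalized* if $\mathrm D\psi(1)$ is a multiplication operator.

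For a Markov semigroup $P$, consider
$$V_tf=P_tf-\int_0^tP_s\psi(V_{t-s}f)\,ds,\qquad f\in\mathcal G. \tag{2}$$
Solutions are required to stay in some $\mathcal G_b$ on bounded time intervals, so they are unique by Gronwall's lemma. The *$(P,\psi)$-superprocess exists* if (2) is solvable for all $f\in\mathcal G$ and there is a Markov process $X$ on $M_\Delta$, absorbed at $\Delta$, with $\mathbf Q_\mu e_f(X_t)=e^{-\mu(V_tf)}$.

**Particle systems.** In system $k\ge4$, particles have mass $1/k$ and follow a right-continuous Markov process with semigroup $\Pi^k$. A particle at $x$ branches at rate $\gamma_k(x)$, bounded for each $k$. It is replaced by a configuration $\nu\in N(E)$ with an arbitrary law $F_k(x,d\nu)$. Let $X^k$ be the mass distribution, sent to $\Delta$ if branching times accumulate. Under $\mathbf Q^k_\mu$ the initial particles are Poisson with intensity $k\mu$.

For $\nu=\sum_{i\le N}\delta_{y_i}$ and $0\le f\le k$, put $W_k(\nu,f)=\prod_i(1-f(y_i)/k)$, with $W_k(\Delta,f)=0$, and
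$$\phi_k(x,f)=k\gamma_k(x)\int\big[W_k(\nu,f)-1+f(x)/k\big]F_k(x,d\nu).$$
This is the sum of the local and non-local mechanisms of [DGL]. Our standing assumption involves only the rates and the *numbers* of offspring:
$$C_0:=\sup_k\max\big(\|\phi_k(1)\|,\|\phi_k(2)\|\big)<\infty. \tag{B}$$

Define a jump operator, bounded for each $k$, by
$$\mathcal J_kf(x)=\gamma_k(x)\int(1-1/k)^{\nu(1)-1}\,\nu\big(f-f(x)\big)\,F_k(x,d\nu).$$
The *spine semigroup* $P^k$ is $\Pi^k$ with these jumps added. Put $\psi_k=\phi_k+\mathcal J_k$ and
$$I^k_tf=\int_0^tP^k_s\psi_k(P^k_{t-s}f)\,ds .$$
Define $I_t$ in the same way from a pair $(P,\psi)$.

**Theorem 1 (convergence criterion).** *Assume (B). Let $P$ be a Markov semigroup and $\psi$ a normalized mechanism. The following are equivalent.*

*(a) The $(P,\psi)$-superprocess exists and, for all $n$ and $a$,*
$$\mathbf Q^k_\mu\prod_{i\le n}e_{f_i}(X^k_{t_i})\longrightarrow\mathbf Q_\mu\prod_{i\le n}e_{f_i}(X_{t_i})$$
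*uniformly over $\mu(1)\le a$, $t_i\le a$ and $f_i\in\mathcal G_a$.*

*(b) For all $a$, $\|P^k_tf-P_tf\|+\|I^k_tf-I_tf\|\to0$ uniformly over $t\le a$ and $f\in\mathcal G_a$.*

**Theorem 2 (path space).** *In the situation of Theorem 1, suppose that (b) holds, the particle motions are càdlàg, $P$ is the semigroup of a Hunt process, and $\|P^k_t-P_t\|\le\varepsilon_kt$ with $\varepsilon_k\to0$. Then, under $\mathbf Q^k_\mu$, $X^k\Rightarrow X$ in $\mathbb D(M_\Delta)$.*

**Corollary 3.** *Suppose $\Pi^k=\Pi$ and $\phi_k$ converges uniformly on each $E\times\mathcal G_a$ to a mechanism $\phi$. Then (a) holds with the $(\Pi,\phi)$-superprocess as limit. If the motion is Hunt, convergence holds in $\mathbb D(M_\Delta)$.*

The corollary contains [DGL, Theorem 3.1]. There $X$ does not explode, so the inequality
$$0\le\prod_i e_{f_i}(X_{t_i})-\prod_i e_{f_i+\epsilon}(X_{t_i})\le1-\prod_i e_\epsilon(X_{t_i}),$$
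used also for $X^k$, extends the uniformity to $0\le f_i\le a$ for fixed $\mu$ and $t_i$.

The hypothesis of the corollary is not necessary for (a). Take Brownian motion on the circle with critical binary branching and $\phi_k(x,f)=c(kx)f(x)^2$, where $c\ge0$ is continuous and non-constant. Smoothness of the heat kernel gives (b), with $c$ replaced by its mean.

Next, let $\xi$ be a càdlàg strong Markov process, with the usual filtration and semigroup $P$. Let $\mathsf N(ds,dy)$ be the $\mathbf P_x$-compensator of $\sum_{s:\xi_s\ne\xi_{s-}}\delta_{(s,\xi_s)}$; see [JS, II.1.8].

**Theorem 4 (existence).** *For any mechanism $\psi$, the $(P,\psi)$-superprocess exists if and only if the following holds $\mathbf P_x$-a.s. for every $x$.*

**(D)** *For almost every $s$, $\Sigma(\xi_s,\cdot)$ is carried by $(\xi_s,\xi_s)$; and*
$$1_{\{y\neq\xi_s\}}\Big[\ell(\xi_s,dy)+\int e^{-\nu(1)}\nu(dy)H(\xi_s,d\nu)\Big]ds\le\mathsf N(ds,dy).$$

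*In that case it is the limit, in the sense of Theorem 1(a), of particle systems with càdlàg motions satisfying (B).*

For example, let $\xi$ be the symmetric stable process on $\mathbb R$ with Lévy measure $|y|^{-1-\alpha}dy$, $0<\alpha<2$, and let
$$\psi(x,f)=\lambda\int_{|y|<1}\big(e^{-y^2f(x+y)}-1+y^2f(x+y)\big)|y|^{-3-\alpha}dy,\qquad\lambda>0 .$$
The superprocess exists exactly when $\lambda\le1$. Its displaced offspring are produced at infinite mean rate, which [DGL] and [Li] exclude.

**Theorem 5 (classification).** *Let $E$ be compact and $\mathcal C=\mathcal G\cap C(E)$. Assume (B) and càdlàg motions. The following are equivalent.*

*(a) For every convergent sequence $(t_k,x_k)$, the law of $X^k_{t_k}$ under $\mathbf Q^k_{\delta_{x_k}}$ converges weakly on $M_\Delta$.*

*(b) For every $f\in\mathcal C$, the functions $P^k_tf(x)$ and $K^k_tf(x):=\int_0^tP^k_s\psi_k(f)(x)\,ds$ converge, locally uniformly in $(t,x)$, to continuous functions.*

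*(c) There is a Feller process $X$ on $M_\Delta$ such that $X^k\Rightarrow X$ in $\mathbb D(M_\Delta)$ whenever $X^k_0\Rightarrow X_0$.*

*The limits so obtained are exactly the $(P,\psi)$-superprocesses for which $P$ is Feller, $\psi$ is normalized, (D) holds, and $\int_0^tP_s\psi(f)ds$ is continuous for $f\in\mathcal C$. The two limits in (b) are $P_tf$ and this integral.*

**What is new.** Theorems 1 and 5 give necessary and sufficient conditions for spatial systems, with varying motions, infinite means and explosion allowed. Theorem 2 gives path convergence for non-local branching without Feller assumptions. Theorem 4 answers the existence question noted in [DGL] for time-homogeneous bounded coefficients, without moment assumptions. I do not treat branching driven by a general additive functional, which [DKS, S, DFL] allow.

The proofs adapt several known ideas: size-biased spines, Chernoff-type product formulas, Poissonization of superprocesses (compare [FS]), and Motoo's differentiation argument for additive functionals.

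## 3. Uniform estimates

For a bounded signed kernel $L$, let $P^L$ be the perturbed semigroup, defined by $P^L_t=P_t+\int_0^tP_sLP^L_{t-s}ds$. By Fubini's theorem, (2) for $(P,\psi)$ is equivalent to (2) for $(P^L,\psi+L)$.

Write $\mathbf E_\eta$ for system $k$ started from $\eta\in k^{-1}N(E)$. The branching property gives an order-preserving semigroup $V^k$ on $\{0\le f\le k\}$ with
$$\mathbf E_\eta W_k(kX^k_t,f)=W_k(k\eta,V^k_tf),\qquad \mathbf Q^k_\mu W_k(kX^k_t,f)=e^{-\mu(V^k_tf)}. \tag{3}$$
Conditioning on the first branching, as in [DGL, §2], shows that $V^k$ solves (2) for $(\Pi^k,\phi_k)$. Hence it solves (2) for $(P^k,\psi_k)$.

If the motion is càdlàg, so is $X^k$. Indeed, in bounded time only finitely many branchings occur from states with at most $n$ particles, so the mass tends to infinity at an explosion.

**Lemma 6.** *Assume (B).*

*(i) $\psi_k$, $\mathrm D\psi_k$ and $\mathrm D^2\psi_k$ are bounded on $\mathcal G_a$, uniformly in $k>a$. Moreover, $\mathrm D\psi_k(1)$ is multiplication by a function $\beta_k$ with $|\beta_k|\le2C_0$.*

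*(ii) $V^k_tz\ge ze^{-C_0t}$ for $0<z\le1$, and $V^k_tz\le ze^{2C_0t}$ for $2\le z\le ke^{-2C_0t}$.*

*Proof.* (i) Fix $x$ and let $\varphi(z)=\phi_k(x,z)=\psi_k(x,z)$. This function is convex, $\varphi(0)=0$, and $\varphi''$ is non-increasing. Direct differentiation gives $\mathrm D\psi_k(1)g(x)=\varphi'(1)g(x)$. By convexity, $\varphi(1)\le\varphi'(1)\le\varphi(2)-\varphi(1)$. Next,
$$\mathrm D^2\psi_k(f)(g,g')(x)=\frac{\gamma_k(x)}k\int\sum_{i\ne j}g(y_i)g'(y_j)\prod_{l\ne i,j}\Big(1-\frac{f(y_l)}k\Big)F_k(x,d\nu). \tag{4}$$
On $\mathcal G_a$ this is at most $\|g\|\|g'\|\varphi''(1/a)$ in absolute value, and
$$\frac{\varphi''(1/a)}{2a^2}\le\int_0^1s\varphi''(s)\,ds=\varphi'(1)-\varphi(1)+\varphi(0)\le3C_0. \tag{5}$$
Taylor's formula at $1$ gives the remaining bounds.

(ii) By convexity, $\varphi(z)\le C_0z$ for $z\le1$ and $\varphi(z)\ge-2C_0z$ for $z\ge2$. So the two exponentials are a subsolution and a supersolution.

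Put $\lambda=\|\gamma_k\|$. The map $\mathcal N(f)=\lambda f-\phi_k(f)$ is order-preserving and Lipschitz on each set $\{\epsilon\le f\le k\}$, and
$$V^k_tz=e^{-\lambda t}z+\int_0^te^{-\lambda s}\Pi^k_s\mathcal N(V^k_{t-s}z)\,ds\ge e^{-\lambda t}z .$$
Gronwall's lemma, applied to the norm of the positive part of the relevant difference, gives both comparisons. ∎

Thus for each $a$ there is $b$ with $V^k_t\mathcal G_a\subset\mathcal G_b$ for $t\le a$ and large $k$. The same inclusion holds for any superprocess, by monotonicity.

In the following estimates and in Lemma 7, $(P,\psi,V)$ denotes either $(P^k,\psi_k,V^k)$ or the data of a superprocess. Error terms are in norm, and are uniform over $f,f'\in\mathcal G_a$, times at most $a$, and large $k$. Equation (2) gives
$$V_tf-V_tf'=O(\|f-f'\|),\qquad V_tf=P_tf+O(t),\qquad V_tf=P_tf-I_tf+O(t^2). \tag{6}$$

Fix a constant $z\ge1$ and put $L_z=\mathrm D\psi(z)$. For $0\le g\le a$ and $0<\epsilon\le1$ we have $V_uz=z+O(u)$ and $V_u(z+\epsilon g)-V_uz=\epsilon P_ug+O(\epsilon u)$. Inserting these in (2) and using the bound on $\mathrm D^2\psi$ gives
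$$\frac{V_h(z+\epsilon g)-V_hz}{\epsilon}=P_hg-\int_0^hP_sL_zP_{h-s}g\,ds+O(h^2+h\epsilon). \tag{7}$$

## 4. Proof of Theorem 1

The key point is that $V$ and $(P,I)$ determine each other through formulas whose errors are uniform in $k$.

**Lemma 7.** *Suppose $\mathrm D\psi(1)$ is multiplication by $\beta$. For large $n$, put $h=t/n$ and*
$$\mathcal Af=\frac{V_h(1+f/n)-V_h1}{V_h(1+1/n)-V_h1}.$$
*Then*
$$V_tf=(P_h-I_h)^nf+O(1/n), \tag{8}$$
$$P_tf=\mathcal A^nf+O(n^{-1/2}), \tag{9}$$
$$I_tf=\sum_{j=0}^{n-1}P_{jh}(P_h-V_h)P_{t-(j+1)h}f+O(1/n). \tag{10}$$
*All iterates lie in a fixed set $\mathcal G_{b'}$, and the denominator of $\mathcal A$ is at least $1/(2n)$.*

*Proof.* On $\mathcal G_{2b}$, the map $P_h-I_h$ is $(1+Ch)$-Lipschitz and differs from $V_h$ by $O(h^2)$. By induction, its $j$th iterate is within $O(jh^2)$ of $V_{jh}f\in\mathcal G_b$, and so stays in $\mathcal G_{2b}$. This proves (8).

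Formula (10) follows from (6) and the identity $I_tf=\sum_jP_{jh}I_hP_{t-(j+1)h}f$.

For (9), put $Sg=P_hg-\int_0^hP_s(\beta P_{h-s}g)ds$. As kernels,
$$(1-h\|\beta\|)P_h\le S\le(1+h\|\beta\|)P_h .$$
So $\tilde Sg=Sg/S1$ is a Markov kernel. By (7) with $z=1$ and $\epsilon=1/n$, the denominator of $\mathcal A$ is $(1+O(1/n))/n$, and $\mathcal A=\tilde S+O(n^{-2})$ on $\mathcal G_{2a}$. By induction, the iterates stay in $\mathcal G_{2a}$ and $\mathcal A^nf=\tilde S^nf+O(1/n)$.

The density of $\tilde S(x,\cdot)$ with respect to $P_h(x,\cdot)$ is $1+O(h)$ and has mean one. Its second moment is therefore $1+O(h^2)$. Hence the likelihood ratio of the two $n$-step Markov chains has mean one and variance at most $(1+Ch^2)^n-1=O(1/n)$. This gives $\|\tilde S^n-P_t\|=O(n^{-1/2})$. ∎

**Lemma 8.** *Let $V$ be a jointly measurable semigroup on a subset of $\mathcal G$, with each orbit in some $\mathcal G_b$ on bounded time intervals. If $V$ satisfies the last estimate in (6) for a pair $(P,\psi)$, then it solves (2).*

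*Proof.* Telescoping with $h=t/n$ gives
$$V_tf=P_tf-\sum_jP_{jh}I_hV_{t-(j+1)h}f+O(h).$$
Since $P_uV_rf=V_{u+r}f+O(u)$, the sum equals $\int_0^tP_s\psi(V_{t-s}f)ds+O(h)$. Let $n\to\infty$. ∎

**Lemma 9.** *Assume (B). If $V^k\to V$ uniformly on each $[0,a]\times\mathcal G_a$, and $V$ solves (2) for a mechanism $\psi$, then statement (a) of Theorem 1 holds.*

*Proof.* Put $f\oplus v=k-(k-v)e^{-f/k}=f+v+O(1/k)$. For $t_1\le\dots\le t_n$, (3) and the Markov property give
$$\mathbf Q^k_\mu\prod_ie_{f_i}(X^k_{t_i})=\exp\Big\{-\mu\Big(V^k_{t_1}\big(f_1\oplus V^k_{t_2-t_1}(f_2\oplus\cdots V^k_{t_n-t_{n-1}}(f_n\oplus0))\big)\Big)\Big\}. \tag{11}$$

Give $E$ a compact metric topology with the same Borel sets. Then $M_\Delta$ is compact. Let $\mathbf q$ be a subsequential limit of the laws of $X^k_t$ under $\mathbf Q^k_\mu$. By (11), $\mathbf q(e_f)=e^{-\mu(V_tf)}$ for continuous $f\in\mathcal G$.

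Both sides are continuous along pointwise convergent sequences in $\mathcal G_a$, the right side being a uniform limit of such functionals. So the identity holds on all of $\mathcal G$. It determines $\mathbf q$, measurably in $\mu$, by the monotone class theorem. The semigroup property of $V$ gives the Chapman–Kolmogorov equation. The superprocess therefore exists, and (11) and (6) give the uniform convergence. ∎

*Proof of Theorem 1.* Assume (b). For each fixed large $n$, the main term of (8) converges uniformly as $k\to\infty$. Thus $V^k$ is uniformly Cauchy. Its limit is a semigroup satisfying (6) for $(P,\psi)$, and Lemmas 8 and 9 give (a).

Assume (a). Taking $n=1$ and $\mu=\delta_x$ shows that $V^k\to V$ uniformly. Apply (9) to both $V^k$ and $V$, and let $k\to\infty$ and then $n\to\infty$. This gives $P^k\to P$. The same argument with (10) gives $I^k\to I$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

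Let $\xi$ be the Hunt process with semigroup $P$. Fix $\mu$ and $T$, and put
$$\mathcal S(g)=\sup_{\sigma\le T}\mathbf P_\mu g(\xi_\sigma),$$
the supremum being over stopping times. Products such as $e^{-c\eta(1)}\eta(g)$ are taken to be $0$ at $\eta=\Delta$.

**Lemma 10.** *Fix $0<c\le1$. There are constants $C_R$, and $\delta_R\to0$ as $R\to\infty$, such that*
$$\mathbf Q^k_\mu\big[e^{-cX^k_\tau(1)}X^k_\tau(g)\big]\le C_R\big(\mathcal S(g)+\varepsilon_k\big)+\delta_R$$
*for all large $k$, all Borel $0\le g\le1$, and all stopping times $\tau\le T$ with finitely many values.*

*Proof.* Choose $C_1\ge1$ with $|V^k_sz-z|\le C_1s$ for $z\in[1,2]$ and $s\le1$. Divide $[0,T]$ into blocks $[t_j,t_{j+1}]$ of length at most $1/C_1$. Let $\mathbb T$ be a finite grid containing the $t_j$ and the values of $\tau$. Let $\tau_R$ be the first grid time at which the mass exceeds $R$, counting $\Delta$ as infinite mass. Write $Y^z(\eta)=W_k(k\eta,z)$.

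*Large mass.* Put $z(t)=(c/4)e^{C_0(t-T)}$. By (3) and Lemma 6(ii), $Y^{z(t)}(X^k_t)$ is a supermartingale. It dominates $e^{-cX^k_t(1)/2}$. Also $me^{-cm}\le(2/c)e^{-cm/2}$. By optional stopping, the event $\{\tau_R\le\tau\}$ contributes at most $\delta_R=(2/c)e^{-z(0)R}$.

*A weighted first-moment bound.* Suppose $z$ and $z'=z+C_1s$ lie in $[1,2]$. Then $V^k_uz'\ge z\ge1$ for $u\le s$. The positivity of (4) gives
$$\psi_k(f)-\psi_k(f')\ge-2C_0(f-f')\qquad(k\ge f\ge f'\ge1).$$
Iterating (2), we obtain for bounded $w\ge0$ and small $\epsilon>0$
$$0\le V^k_s(z'+\epsilon w)-V^k_sz'\le\epsilon e^{2C_0s}P^k_sw .$$
Subtract the first identity in (3) at $z'+\epsilon w$ from the one at $z'$. The right side is at most $\epsilon e^{2C_0s}(1-z/k)^{k\eta(1)-1}\eta(P^k_sw)$. Divide by $\epsilon$, apply Fatou's lemma, and use $z'\ge z$. The result is
$$\mathbf E_\eta\big[Y^{z'}(X^k_s)X^k_s(w)\big]\le e^{2C_0s}\,Y^z(\eta)\,\eta(P^k_sw). \tag{12}$$

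*Bounded mass.* Define $g_T=g$ and $g_t=\max(g,P^k_{t'-t}g_{t'})$ for consecutive $t<t'$ in $\mathbb T$. Replacing $P^k$ by $P$ changes $g_0$ by at most $\varepsilon_kT$, and produces the optimal stopping value of $g(\xi)$ on $\mathbb T$. Hence $\mu(g_0)\le\mathcal S(g)+\varepsilon_kT\mu(1)$.

By (12),
$$e^{-2C_0t}\,Y^{1+C_1(t-t_j)}(X^k_t)\,X^k_t(g_t)$$
is a nonnegative supermartingale on $\mathbb T\cap[t_j,t_{j+1}]$. Before $\tau_R$, the factor $Y$ lies in $[e^{-4R},1]$. Therefore
$$m_j=\mathbf Q^k_\mu\big[X^k_{\tau\wedge t_j}(g_{\tau\wedge t_j});\ \tau\wedge t_j<\tau_R\big]$$
satisfies $m_{j+1}\le e^{4R+2C_0}m_j$ and $m_0\le\mu(g_0)$. Since $g\le g_t$, this bounds the contribution of $\{\tau<\tau_R\}$. ∎

*Proof of Theorem 2.* Let $f\in C(\bar E)$ be strictly positive. Then
$$\mathcal S(|P_\delta f-f|)\le\sup_{\sigma\le T}\mathbf P_\mu|f(\xi_{\sigma+\delta})-f(\xi_\sigma)|\to0\qquad(\delta\to0).$$
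To see the convergence, note that by quasi-left-continuity the process counting jumps of $f(\xi)$ larger than $\epsilon$ has a continuous compensator. By Lenglart's inequality, such a jump falls in $(\sigma,\sigma+\delta]$ with uniformly small probability. On short enough intervals without such jumps, a càdlàg path oscillates by at most $2\epsilon$.

Let $\mathsf T^k$ be the semigroup of $X^k$. By (3) and (6), there is $c>0$ with
$$|\mathsf T^k_\delta e_f-e_f|(\eta)\le e^{-c\eta(1)}\eta(|P_\delta f-f|)+O(\delta+1/k).$$
Take $\delta_k\to0$ and finitely valued stopping times $\tau_k\le T$. By the Markov property,
$$\mathbf Q^k_\mu\big(e_f(X^k_{\tau_k+\delta_k})-e_f(X^k_{\tau_k})\big)^2\le\mathbf Q^k_\mu\big(|\mathsf T^k_{\delta_k}e_{2f}-e_{2f}|+2|\mathsf T^k_{\delta_k}e_f-e_f|\big)(X^k_{\tau_k}).$$
The right side tends to $0$ by Lemma 10, on letting $k\to\infty$ and then $R\to\infty$. This is Aldous's tightness condition [A], and it passes to linear combinations.

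The span of $1$ and the $e_f$ is dense in the continuous functions on the compact space $\bar M=M(\bar E)\cup\{\Delta\}$. On a compact space, tightness of the images under a dense family of functions implies tightness [EK, Theorem 3.9.1]. So $X^k$ is tight in $\mathbb D(\bar M)$. Under Aldous's condition, limit points have no fixed discontinuities. Theorem 1 therefore identifies every limit point with $X$.

It remains to show that $X$ and its left limits lie in $M_\Delta$. The closure of $\xi([0,T])$ is a random compact subset of $E$. The compact subsets of $E$ form a co-analytic, hence universally measurable, subset of the hyperspace of $\bar E$. A compact family of compact sets has compact union. By inner regularity, there are compact sets $E_j\subset E$ with $\mathcal S(1_{E\setminus E_j})\to0$.

The function $\Theta_j(\eta)=e^{-\eta(1)}\eta(\bar E\setminus E_j)$ is lower semicontinuous on $\bar M$. Apply Lemma 10 at the first grid time when $\Theta_j>\epsilon$, and refine the grid. This gives
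$$\lim_j\limsup_k\mathbf Q^k_\mu\Big(\sup_{t<T}\Theta_j(X^k_t)>\epsilon\Big)=0 .$$
These events are open in $\mathbb D(\bar M)$, so their probabilities for $X$ also tend to $0$. Lower semicontinuity extends the bounds to left limits. Thus $X\in\mathbb D(M_\Delta)$ almost surely, and convergence holds in this subspace. ∎

*Proof of Corollary 3.* Condition (B) holds, so $\mathrm D^2\phi_k=\mathrm D^2\psi_k$ is uniformly bounded on $\mathcal G_2$. Difference quotients then show that $\mathrm D\phi_k(1)\to\mathrm D\phi(1)$ in norm. Since $\mathcal J_kg=g\,\mathrm D\phi_k(1)1-\mathrm D\phi_k(1)g$, the operators $\mathcal J_k$ converge in norm to a bounded jump operator $\mathcal J$.

Put $P=\Pi^{\mathcal J}$ and $\psi=\phi+\mathcal J$. Then $\psi$ is normalized, $\psi_k\to\psi$ uniformly on each $\mathcal G_a$, and $\|P^k_t-P_t\|\le t\|\mathcal J_k-\mathcal J\|$. Adding jumps at a bounded rate preserves the Hunt property. Apply Theorems 1 and 2. ∎

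## 6. Proof of Theorem 4

For $z\ge1$, the operator $L_z=\mathrm D\psi(z)$ has the bounded signed kernel
$$L_z(x,dy)=\ell(x,dy)+2z\Sigma(x,E\times dy)+\int(e^{-\nu(1)}-e^{-z\nu(1)})\nu(dy)H(x,d\nu).$$
Let $L_z^\circ$ be its restriction to $y\ne x$. These kernels increase with $z$, and $\mathsf N$ is almost surely $\sigma$-finite. By monotone convergence and the symmetry of $\Sigma$, (D) is equivalent to
$$L_z^\circ(\xi_s,dy)\,ds\le\mathsf N(ds,dy)\qquad\text{for all integers }z\ge1. \tag{13}$$

### Necessity

We use only that (2) has order-preserving solutions for *continuous* $f\in\mathcal G$. Letting $\epsilon\to0$ in (7) gives, for continuous $0\le g\le1$,
$$P_hg\ge\int_0^hP_sL_zP_{h-s}g\,ds-Ch^2. \tag{14}$$

Let $\chi:\bar E^2\to[0,1]$ be continuous and vanish near the diagonal. Put $A_t=\sum_{s\le t}\chi(\xi_{s-},\xi_s)$, which is a finite sum. Fix $r<t$ and $\Gamma\in\mathcal F_r$, and set
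$$h=(t-r)/n,\qquad t_i=r+ih,\qquad A^n_i=A_r+\sum_{j<i}\chi(\xi_{t_j},\xi_{t_{j+1}}).$$
Apply (14) at the point $\xi_{t_i}$ with $g=\chi(\xi_{t_i},\cdot)$. Multiply by $1_\Gamma e^{-A^n_i}$, sum over $i<n$, and use the Markov property:
$$\mathbf P_x1_\Gamma\sum_ie^{-A^n_i}\chi(\xi_{t_i},\xi_{t_{i+1}})\ge\mathbf P_x1_\Gamma\sum_ie^{-A^n_i}\int_{t_i}^{t_{i+1}}L_z\big(\xi_s,P_{t_{i+1}-s}\chi(\xi_{t_i},\cdot)\big)ds-O(h).$$

The sum on the left is at most $e$, because the increments of $A^n$ are at most $1$. For large $n$, only intervals containing one of finitely many jumps contribute to it.

On the right, at each continuity time $s$ of the path, $P_{t_{i+1}-s}\chi(\xi_{t_i},\cdot)\to\chi(\xi_s,\cdot)$ boundedly and pointwise. Bounded convergence gives
$$\mathbf P_x1_\Gamma\int_{(r,t]}e^{-A_{s-}}dA_s\ge\mathbf P_x1_\Gamma\int_r^te^{-A_{s-}}L_z(\xi_s,\chi(\xi_s,\cdot))\,ds .$$
Consequently
$$\int_0^t\!\!\int e^{-A_{s-}}\chi(\xi_{s-},y)\big[\mathsf N(ds,dy)-L^\circ_z(\xi_s,dy)ds\big]$$
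is a predictable submartingale of integrable variation. By uniqueness of the Doob–Meyer decomposition, it is increasing.

Let $\chi$ run through a countable dense family, chosen on each set of a compact exhaustion of $\bar E^2$ minus the diagonal. The images of the two sides of (13) under $(s,y)\mapsto(s,\xi_{s-},y)$ are then ordered as Radon measures off the diagonal. This proves (13).

### Sufficiency

We first show that dominated jumps can be removed from the motion.

**Lemma 11.** *Let $\rho$ be a bounded positive kernel with $\rho(\xi_s,dy)ds\le\mathsf N(ds,dy)$ under every $\mathbf P_x$. Put $\mathcal Rf=\rho f-(\rho1)f$. Then $P'=P^{-\mathcal R}$ is a Markov semigroup with a càdlàg realization.*

*Proof.* Fix $x$. The Radon–Nikodym theorem on the predictable $\sigma$-field gives a predictable $q(s,y)\in[0,1]$ with $q\,\mathsf N=\rho(\xi_s,dy)ds$. Put
$$Z_t=\exp\Big(\int_0^t\rho1(\xi_s)ds\Big)\prod_{s\le t,\ \xi_s\ne\xi_{s-}}(1-q(s,\xi_s)).$$
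On bounded intervals, $Z$ is nonnegative, bounded and of integrable variation.

Fix $t$ and a bounded $g$. Put $u_s=P'_{t-s}g$ and $U_s=g(\xi_t)-\int_s^t\mathcal Ru_v(\xi_v)dv$. By the strong Markov property, $u_s(\xi_s)$ is the optional projection of $U_s$. Integration by parts gives
$$Z_tU_t-Z_rU_r=\int_{(r,t]}U_s\,dZ_s+\int_r^tZ_s\mathcal Ru_s(\xi_s)\,ds .$$
Condition on $\mathcal F_r$. In the first integral we may replace $U_s$ by $u_s(\xi_s)$ and then compensate the jumps of $Z$. This produces $\int_r^tZ_s(u_s\rho1-\rho u_s)(\xi_s)ds$, which cancels the second integral. Hence
$$\mathbf P_x[Z_tg(\xi_t)\mid\mathcal F_r]=Z_rP'_{t-r}g(\xi_r).$$

Taking $r=0$ shows that $P'$ is positive. Also $P'1=1$, because $\mathcal R1=0$. Under $Z_1\cdot\mathbf P_x$, the càdlàg process $(\xi_t)_{t\le1}$ is Markov with semigroup $P'$. These laws are measurable in $x$, since their finite-dimensional distributions are. Concatenating them gives the realization. ∎

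Now assume (D). Changing $\psi$ on a set where $\xi$ spends zero time does not affect (2), so we may take $\Sigma(x,\cdot)=c(x)\delta_{(x,x)}$.

Let $L_k^\circ=\rho_k^+-\rho_k^-$ be the Jordan decomposition. By (13), Lemma 11 applies to $\rho_k^+$. Let $\mathcal R_k$ be the corresponding operator, and take $\Pi^k=P^{-\mathcal R_k}$ as the particle motion.

Put $w=1-f/k$ and expand (1) about the constant $k$. For some function $a_k'$,
$$\frac{\psi(x,f)+\kappa(x)-\mathcal R_kf(x)}k=a_k(x)+a_k'(x)w(x)+\rho_k^-(x,w)+kc(x)w(x)^2+\frac1k\int e^{-k\nu(1)}\sum_{n\ge2}\frac{(k\nu(w))^n}{n!}H(x,d\nu),$$
where $a_k=(\psi(k)+\kappa)/k$. The left side vanishes at $w=1$, so $-a_k'$ is the sum of the other terms at $w=1$. The function $z\mapsto\psi(x,z)+\kappa(x)$ is convex and vanishes at $0$. Hence $a_k\ge-C_2$, where $C_2=\|\psi(1)+\kappa\|$.

Let a particle at $x$ be replaced by:

* nothing, at rate $a_k(x)+C_2$;
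* one particle at $y$, at rate $\rho_k^-(x,dy)$;
* two particles at $x$, at rate $kc(x)+C_2$;
* a Poisson configuration of intensity $k\nu$, at rate $k^{-1}H(x,d\nu)$, where events with fewer than two points are ignored;
* $k^2$ particles at $x$, at rate $\kappa(x)/k$.

The total rate is bounded, because a Poisson configuration has at least two points with probability at most $k^2(1\wedge\nu(1)^2)$. The expansion gives
$$\phi_k(f)+\mathcal R_kf=\psi(f)+C_2f^2/k+\kappa\big(f/k+(1-f/k)^{k^2}\big)=\psi(f)+O(1/k)$$
on each $\mathcal G_a$. Since $\mathcal R_k$ annihilates constants, (B) holds.

Thus $V^k$ solves (2) for $(P,\psi+O(1/k))$ and obeys the bounds of Lemma 6(ii). By Gronwall's lemma it converges uniformly to a solution for $(P,\psi)$. Lemma 9 completes the proof. ∎

## 7. Proof of Theorem 5

### The equivalences

Say that maps $\Phi^k_t$ *converge continuously* if there are functions $\Phi_tf\in C(E)$ with $\|\Phi^k_{t_k}f_k-\Phi_tf\|\to0$ whenever $t_k\to t$ and Borel functions $f_k$ converge uniformly to $f\in\mathcal C$. This property is preserved by the sums, quotients and compositions in Lemma 7, and by uniform approximation.

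For maps that are Lipschitz on each $\mathcal G_a$ uniformly in $k$, compactness of $E$ shows that it is equivalent to each of the following:

* for every $f\in\mathcal C$, $\Phi^k_tf(x)$ converges locally uniformly to a continuous function of $(t,x)$;
* for every $f\in\mathcal C$, $\Phi^k_{t_k}f(x_k)$ converges whenever $(t_k,x_k)$ does.

By (11) and the Stone–Weierstrass theorem, (a) says that $V^k$ converges continuously. By (8)–(10), this holds if and only if $P^k$ and $I^k$ converge continuously.

Put $\omega_k(h)=\sup_{s\le h}\|P^k_sf-f\|$. Splitting the integrals with $h=t/n$ gives
$$K^k_tf=\sum_{j<n}P^k_{jh}I^k_hf+O(\omega_k(h)),\qquad I^k_tf=\sum_{j<n}P^k_{jh}K^k_hP^k_{t-(j+1)h}f+O(\omega_k(h)). \tag{15}$$
If $P^k$ converges continuously, then $\lim_{h\to0}\limsup_k\omega_k(h)=0$ for $f\in\mathcal C$. In that case $I^k$ converges continuously if and only if $K^k$ does. This proves (a)⇔(b).

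Assume these conditions, and denote the limits by $V$, $P$ and $K$. Then $P$ is Feller. By (3), $\mathsf T^k_te_f=e_{u_k}$, where
$$u_k=-k\log\big(1-V^k_t(f\oplus0)/k\big)\to V_tf\in\mathcal C$$
uniformly. Hence $\mathsf T^k_te_f-e_{V_tf}\to0$ uniformly on the state space of $X^k$.

These state spaces are asymptotically dense in the compact space $M_\Delta$, and $1$ and the $e_f$ span a dense subspace of $C(M_\Delta)$. So $\mathsf T_te_f=e_{V_tf}$ and $\mathsf T_t1=1$ define a Feller semigroup. By [EK, Theorem 4.2.11], uniform convergence of the semigroups of càdlàg Markov processes to a Feller semigroup, together with convergence of the initial laws, implies convergence in $\mathbb D$. This gives (c).

Conversely, (c) implies (a), because $X^k_0\Rightarrow\delta_x$ when $x_k\to x$, and Feller processes have no fixed discontinuities.

### Differentiating $K$

For $f,f'\in\mathcal C\cap\mathcal G_a$ we have
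$$K_{t+s}f=K_tf+P_tK_sf,\qquad\|K_tf\|\le Ct,\qquad\|K_tf-K_tf'\|\le Ct\|f-f'\|.$$
Put $\psi^{(n)}(f)=nK_{1/n}f$. Then $\int_0^tP_s\psi^{(n)}(f)ds=K_tf+O(1/n)$.

Fix $x$ and $f$. Let $\xi$ be the Feller process with semigroup $P$, and let $U=\int_0^\infty e^{-s}P_s(x,\cdot)ds$. Let $u$ be a bounded weak subsequential limit of $\psi^{(n)}(f)$ in $L^2(U)$. Since $UP_s\le e^sU$, the operators $P_s$ are bounded on $L^2(U)$. It follows that $K_hf=\int_0^hP_su\,ds$, $U$-almost everywhere. So for almost every $s$, almost surely,
$$\psi^{(n)}(\xi_s,f)=\mathbf P_x\Big[n\int_s^{s+1/n}u(\xi_r)dr\,\Big|\,\mathcal F_s\Big]\longrightarrow u(\xi_s).$$
Here we used Lebesgue's differentiation theorem and conditional dominated convergence.

Let $E_0$ be the set of $x$ at which $\psi^{(n)}(x,f)$ converges for all $f\in\mathcal C$. By separability and the Lipschitz bound, $E_0$ is Borel, and $\xi$ spends zero time outside it from every starting point. Define $\psi$ as the limit on $E_0$ and as $0$ elsewhere. Then $K_tf=\int_0^tP_s\psi(f)ds$.

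### The form of $\psi$

Fix $x\in E_0$. By a diagonal argument, choose $k=k_n\to\infty$ so that the probability measures $\eta_n=n\int_0^{1/n}P^k_s(x,\cdot)ds$ satisfy
$$\eta_n\Rightarrow\delta_x,\qquad\eta_n(\psi_k(f))\to\psi(x,f)\quad(f\in\mathcal C).$$
With $g=f-1$, Taylor's formula gives
$$\psi_k(y,f)=\phi_k(y,1)+\beta_k(y)g(y)+k\gamma_k(y)\int R_k(\nu,f)F_k(y,d\nu),$$
where, for $\nu=\sum_{i\le N}\delta_{y_i}$,
$$\begin{aligned}R_k(\nu,f)&=W_k(\nu,f)-(1-1/k)^N+(1-1/k)^{N-1}\nu(g)/k\\&=\frac1{k^2}\int_0^1(1-v)\sum_{i\ne j}g(y_i)g(y_j)\prod_{l\ne i,j}\Big(1-\frac{1+vg(y_l)}k\Big)dv .\end{aligned}$$
This vanishes for $N\le1$. The argument for (5), applied to $z\mapsto(1-z/k)^N$, gives $|R_k(\nu,f)|\le a^2\|g\|^2R_k(\nu,0)$ on $\mathcal G_a$.

Encode a configuration with $N\ge2$ by
$$r=N/k,\qquad\varpi=\frac1{N(N-1)}\sum_{i\ne j}\delta_{(y_i,y_j)} .$$
The pair lies in the compact space of $r\in[0,\infty]$ and symmetric probability measures $\varpi$ on $E^2$. Write $\pi$ for the marginal of $\varpi$, and put $p(r)=1-e^{-r}-re^{-r}\asymp1\wedge r^2$. If the codes of $\nu_k$ converge to $(r,\varpi)$, then
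$$\frac{R_k(\nu_k,f)}{R_k(\nu_k,0)}\longrightarrow\begin{cases}\varpi(g\otimes g),&r=0,\\ \big(e^{-r\pi(f)}-e^{-r}+re^{-r}\pi(g)\big)/p(r),&0<r<\infty,\\0,&r=\infty.\end{cases}$$
The first case follows from the second expression for $R_k$, and the other two from the first.

Let $m_n$ be the image of $\int\eta_n(dy)\,k\gamma_k(y)R_k(\nu,0)F_k(y,d\nu)$ under the coding. Setting $f=0$ in Taylor's formula shows that its mass is $\eta_n(\beta_k-\phi_k(1))\le3C_0$. Along a subsequence,
$$m_n\Rightarrow m,\qquad\eta_n(\phi_k(1))\to\alpha,\qquad\eta_n(\beta_k)\to\beta,\qquad m(1)=\beta-\alpha .$$
Since $\eta_n\Rightarrow\delta_x$, we also have $\eta_n(\beta_kg)\to\beta g(x)$.

Put $\Sigma=\int_{\{r=0\}}\varpi\,dm$. Let $H$ be the image of $p(r)^{-1}1_{\{0<r<\infty\}}m$ under $(r,\varpi)\mapsto r\pi$. The ratios above are bounded, so the extended continuous mapping theorem gives
$$\psi(x,f)=\alpha+\beta g(x)+\Sigma(g\otimes g)+\int\big(e^{-\nu(f)}-e^{-\nu(1)}+e^{-\nu(1)}\nu(g)\big)H(d\nu).$$
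This has the form (1), with $\kappa=m(r=\infty)$ and $\ell=\beta\delta_x-2\Sigma(E\times\cdot)$. It is normalized, and its coefficients are bounded uniformly in $x$.

The coefficients are Borel in $x$. Indeed,
$$-\partial_z^3\psi(x,f+z)\big|_{z=0}=\int\nu(1)^3e^{-\nu(f)}H(x,d\nu)$$
determines $H$ measurably, by the monotone class theorem. The remaining quadratic polynomial in $f$ determines $\Sigma$, $\ell$ and $\kappa$.

### Conclusion

Formula (15) also holds for $(P,\psi)$, so $I^k\to I$ on $\mathcal C$. By (6) and Lemma 8, $V$ solves (2) on $\mathcal C$. It is order-preserving, so the necessity argument of Section 6 gives (D). By Theorem 4 the $(P,\psi)$-superprocess exists, and uniqueness for (2) identifies it with $X$.

Conversely, let $(P,\psi)$ have the properties listed in Theorem 5. The systems constructed in Section 6 satisfy Theorem 1(a), and hence Theorem 1(b). By (15) they satisfy Theorem 5(b), with the required limits. ∎
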